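\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Square-Root Law for the Stability of Heavy Bosons in a Resonantly Coupled Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the repulsion needed to stabilize dilute, heavy, hard-sphere bosons in a Fermi sea, from weak attraction up to a broad Feshbach resonance. The known variational threshold grows linearly with the mass ratio $\gamma$. We find instead the asymptotically exact law $k_{\rm F}a_{\rm BB}=0.118\,K^{1/4}\sqrt{\gamma/(1+\eta^2)}$, where $\eta=1/(k_{\rm F}a_{\rm BF})$ and $K\geqslant1$ is a property of a single polaron. It arises because recoil turns the Friedel oscillation into a van der Waals attraction. For the Hamiltonian that describes the crossover to mean-field theory, we prove that no purely repulsive potential does asymptotically better than hard spheres, and that a core of the same order excludes clusters of every size.
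\end{abstract}
\maketitle

A Fermi sea mediates an attraction between bosons immersed in it \cite{DeSalvo}, and the mixture survives only if the bosons repel each other strongly enough. This requirement is hardest to assess near a boson-fermion Feshbach resonance, a regime now reached in experiments \cite{Duda}. Let $a_{\rm BB}$ and $a_{\rm BF}$ be the scattering lengths, and write $\zeta=k_{\rm F}a_{\rm BB}$, $\eta=1/(k_{\rm F}a_{\rm BF})$, $\gamma=m_{\rm B}/m_{\rm F}$ and $x=n_{\rm B}/n_{\rm F}$. At weak coupling, mean-field theory requires $\zeta>(1+\gamma)^2/(2\pi\gamma\eta^2)$ \cite{Viverit}.

Yu, Zhang and Zhai \cite{YZZ} carried this condition through the resonance for $x\ll1$, using a lowest order constrained variational calculation. Their threshold $\zeta_{\rm c}$ is $(1+\gamma)^2/\gamma$ times a function of $\eta$. At resonance it is $0.43$ for equal masses, and hence $0.11\gamma$ for heavy bosons. Later $T$-matrix \cite{Shen,Gualerzi} and variational \cite{Foster} theories improved the treatment of boson-fermion correlations. All of these works add the boson repulsion as a weak contact coupling. For heavy bosons that step is inconsistent, because the predicted $a_{\rm BB}$ exceeds the range $1/k_{\rm F}$ of the attraction it should compensate.

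Enss {\it et al.} \cite{Enss} went beyond first order for two heavy impurities. They solved the scattering problem numerically in the Born-Oppenheimer potential of Nishida \cite{Nishida}, for a small hard core, where Efimov resonances dominate. A rigorous stability transition is known for smooth potentials in a dense Fermi gas \cite{Cardenas}. We know of no asymptotically exact stability boundary that reaches a broad resonance.

We consider the Hamiltonian ($\hbar=1$)
\begin{align}
\mathcal H={}&-\sum_i\frac{\nabla_{{\bf R}_i}^2}{2m_{\rm B}}-\sum_l\frac{\nabla_{{\bf r}_l}^2}{2m_{\rm F}}+\sum_{i,l}U_{\rm BF}({\bf R}_i-{\bf r}_l)\nonumber\\
&+\sum_{i<k}U_{\rm BB}({\bf R}_i-{\bf R}_k).
\end{align}
Here $U_{\rm BF}$ has zero range, and $U_{\rm BB}$ is a hard core of diameter $a_{\rm BB}$ unless stated otherwise. We take $x\to0$ first and then $\gamma\to\infty$, and we do not expand in $a_{\rm BB}$. The phase shift $\delta$ at the Fermi surface obeys $\cot\delta=-\eta$, and the natural coupling constant is
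\begin{equation}
\lambda=\frac{\gamma\sin^2\delta}{2\pi}=\frac{\gamma}{2\pi(1+\eta^2)} .
\end{equation}
Let $j_*=2.0063$ be the first zero of the Bessel function $J_{-1/4}$. Our main results are the following.

(i) For every $\eta<0$, however close to resonance, the condensate is mechanically stable for $\zeta>\zeta_{\rm c}$ and unstable below, with
\begin{equation}
\zeta_{\rm c}=\frac{K^{1/4}}{(8\sqrt2\,\pi j_*)^{1/2}}\sqrt{\frac{\gamma}{1+\eta^2}}\;[1+o(1)] .\label{main}
\end{equation}
The numerical coefficient is $0.118$. The single-polaron factor $K(\eta)$ is defined in Eq.~(\ref{K}). It satisfies $K\geqslant1$ at all couplings, and $K=1+\kappa\delta^2/\pi^2+\dots$ with $0.97<\kappa<1.13$.

(ii) If $\lambda$ is held fixed as $\gamma\to\infty$, then $\zeta_{\rm c}\to Z(\lambda)$. This function has the mean-field form $Z\simeq\lambda$ only for $\lambda\ll1$. It obeys
\begin{equation}
Z\leqslant\sqrt{\frac{\lambda}{2j_*}}\ \ (\text{all }\lambda),\quad Z=c_1\sqrt\lambda+O(1)\ \ (\lambda\gg1),\label{Z}
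\end{equation}
where $c_1=(32j_*^2)^{-1/4}=0.297$.

(iii) In the limit (ii) with $\lambda$ large, every radial $U_{\rm BB}\geqslant0$ needs $\zeta\geqslant[c_1-o(1)]\sqrt\lambda$. Hard spheres with $\zeta\geqslant1.6\sqrt\lambda$ form no bound cluster of any size, and they enter the Fermi sea continuously.

Equation (\ref{main}) and the reduction to the effective Hamiltonian (\ref{HN}) are derived by diagrammatic power counting, and are not mathematical theorems. The derivation assumes the usual picture of one heavy boson in three dimensions \cite{Sols,Rosch}: it is a quasiparticle, and its mass ratio $M^*/m_{\rm B}$ and connected correlation times, in recoil units, stay finite as $\gamma\to\infty$. The statements (ii) and (iii) about Eq.~(\ref{HN}) are proved.

{\it Interaction between Two Polarons.} We fix $\mu_{\rm F}$ and set $k_{\rm F}=m_{\rm B}=1$. The Fermi velocity is then $\gamma$, and the recoil energy of a boson is of order one. For $x\to0$ the bosons form a dilute gas of polarons with energy $\mu_{\rm p}$, mass $M^*$ and scattering length $a_{\rm p}$. To first order in $n_{\rm B}$,
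\begin{equation}
\mu_{\rm B}=\mu_{\rm p}+4\pi a_{\rm p}n_{\rm B}/M^* .
\end{equation}
The determinant of the stability matrix of Ref.~\cite{YZZ} equals $(\partial\mu_{\rm F}/\partial n_{\rm F})_{n_{\rm B}}(\partial\mu_{\rm B}/\partial n_{\rm B})_{\mu_{\rm F}}$, and the first factor is positive. The condensate is therefore stable when $a_{\rm p}>0$, provided that two polarons do not bind. We define $\zeta_{\rm c}$ as the core size above which both conditions hold.

To find $a_{\rm p}$, we integrate out the fermions for given imaginary-time paths ${\bf R}_1(\tau)$ and ${\bf R}_2(\tau)$. Let $G$ be the free fermion propagator, $U_i$ the potential of boson $i$, and $T_i=U_i(1-GU_i)^{-1}$. The fermion determinant factorizes exactly:
\begin{gather}
\det(1-GU_1-GU_2)=e^{-\Phi}\prod_{i=1,2}\det(1-GU_i),\nonumber\\
\Phi=\sum_{n\geqslant1}\frac1n\,{\rm Tr}\,(T_1GT_2G)^n .\label{Phi}
\end{gather}
The two single-boson determinants are kept to all orders. The mediated interaction is then contained in $\langle e^{-\Phi}\rangle$, where the average runs over two independent polarons.

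The $n$th term of $\Phi$ describes $n$ round trips of a fermion between the bosons. At separation $r$, each leg is
\begin{equation}
G(r,i\omega)=-\frac{m_{\rm F}}{2\pi r}\,e^{ik_\omega r},\quad k_\omega\simeq s+\frac{i|\omega|}{\gamma},\label{G}
\end{equation}
where $k_\omega^2=1+2im_{\rm F}\omega$ and $s={\rm sgn}\,\omega$. For a boson at rest, $-m_{\rm F}T/2\pi=e^{is\delta}\sin\delta$ when $|\omega|\ll\gamma$. For $r\gg1$, one round trip gives the known Friedel tail \cite{Nishida},
\begin{align}
V(r)&=\frac{\sin^2\delta}{r^2}\int\frac{d\omega}{2\pi}\,e^{2is(r+\delta)-2|\omega|r/\gamma}\nonumber\\
&=\lambda\cos(2r+2\delta)/r^3 .\label{V}
\end{align}

Now let $\epsilon=\lambda^{-1/2}\ll1$ and $\zeta\sim1/\epsilon$, a scaling that the result will confirm. At $r\sim\zeta$ there are three separated times. A fermion crosses the gap in a time $r/\gamma\lesssim\epsilon$. A boson moves by a Fermi wavelength in the recoil time, of order one. The pair changes its separation appreciably in a time $\epsilon^{-2}$. The scattering length is set by this slow motion, with momenta $O(\epsilon)$ and energies $O(\epsilon^2)$. We must therefore keep all energies of order $\epsilon^2$. For moving bosons, $\Phi$ has three kinds of terms.

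(a) {\it One round trip, with the same $s$ on both legs.} This term carries the phase $e^{2isr}$ and is dominated by $|\omega|\sim\gamma/r\gtrsim1/\epsilon$. In the corresponding time a boson moves by at most $O(\epsilon^{1/2})$. The term thus equals $\int d\tau\,V(r(\tau))$, with $V=O(\epsilon)$ and a relative error at most $O(\epsilon^{1/2})$. Recoil changes $T_i$ appreciably only for $|\omega|\lesssim1$. That range adds an energy $O(r^{-2})=O(\epsilon^2)$ with the same phase.

(b) {\it One round trip, with opposite $s$.} The phases cancel, so this term does not oscillate. Each $T_i$ must reverse the sign of $\omega$, taking the frequency from the motion of its boson. This motion has frequencies of order one, so the term fluctuates with amplitude $O(\epsilon^2)$. Its mean is much smaller. Averaged over a polaron, $T_i$ conserves frequency up to the change in polaron energy, which is $O(\epsilon^2)$. Only a window of that width allows a sign change, so the mean is $O(\epsilon^2r^{-2})=O(\epsilon^4)$.

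(c) {\it Two or more round trips.} By Eq.~(\ref{G}), each extra trip costs $r^{-2}$. These terms are $O(\epsilon^3)$.

We expand $\langle e^{-\Phi}\rangle$ in cumulants. Since the correlation times are of order one, a cumulant has the size of the product of its factors. The first cumulant of (a) transfers momentum $2k_{\rm F}$ to each polaron, so it has no matrix element between slow states. The mean of (b), the terms (c), the mixed cumulant of (a) and (b), and all higher cumulants are $O(\epsilon^3)$, up to logarithms. Only the second cumulant of (a) is left at order $\epsilon^2$.

During a recoil time, the amplitude $r^{-3}$ and the direction $\hat{\bf r}$ change by a relative amount $O(\epsilon)$. Only the phase $e^{\pm2i\hat{\bf r}\cdot({\bf R}_1-{\bf R}_2)}$ fluctuates, and its correlation function factorizes between the two polarons. Products of equal phases again oscillate and drop out. Hence
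\begin{align}
V_{\rm eff}(r)&=-\int_0^\infty\! d\tau\,\langle V(\tau)V(0)\rangle\nonumber\\
&=-\frac{\lambda^2}{2r^6}\int_0^\infty\! d\tau\,F(\tau)^2,\label{Veff}
\end{align}
where $F(\tau)=\langle e^{i{\bf q}\cdot[{\bf R}(\tau)-{\bf R}(0)]}\rangle$ at $q=2k_{\rm F}$, in the ground state of one polaron. The same counting shows that the neglected nonoscillating terms fall off at least as $r^{-4}$, also at $r\gtrsim\gamma$. They therefore cannot accumulate in $a_{\rm p}$ at large distances.

The replacement of a rapid oscillation by an attraction of second order is Kapitza's idea \cite{Kapitza}, and it is well known for oscillating Schr\"odinger potentials \cite{Chadan,Read}. Equation (\ref{Veff}) is its form for two strongly dressed particles.

The hard wall is not slowly varying, so we bracket it. Take a smooth step of height $\epsilon$ and width $\ell=\epsilon^{-2/3}$. Adding it outside the core raises $\mathcal H$, while substituting it for the outer shell of the core lowers $\mathcal H$. In both cases the slow description applies, since the height is much less than one. The envelope decays into the step over a length $\epsilon^{-1/2}\ll\ell$, so it does not reach the remaining core. Both bounds act as a node at $r=\zeta[1+o(1)]$, and so does the true wall.

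{\it Stability Condition.} The zero-energy radial wave function of two polarons obeys $u''=M^*V_{\rm eff}u$, that is,
\begin{gather}
u''+\frac{\beta^4}{r^6}u=0,\quad u(\zeta)=0,\quad\beta^4=\frac{K\lambda^2}{8},\label{radial}\\
K=4M^*\int_0^\infty d\tau\,F(\tau)^2 .\label{K}
\end{gather}
The solutions are $\sqrt r\,J_{\pm1/4}(\beta^2/2r^2)$. Matching to $u\propto r-a_{\rm p}$ gives the standard van der Waals result \cite{Gribakin}
\begin{equation}
a_{\rm p}=\frac{\beta\,\Gamma(3/4)}{2\,\Gamma(5/4)}\,\frac{J_{-1/4}(z)}{J_{1/4}(z)},\qquad z=\frac{\beta^2}{2\zeta^2}.
\end{equation}
For $z<j_*$ there is no bound state and $a_{\rm p}>0$. Beyond $j_*$ the scattering length is negative, until a bound pair appears at the first zero of $J_{1/4}$, $z=2.781$. Thus $\zeta_{\rm c}=\beta/\sqrt{2j_*}$, which is Eq.~(\ref{main}).

This also explains why the linear law fails. A contact treatment balances the repulsion against the volume integral of the mediated potential. That integral is built up at $r\lesssim1/k_{\rm F}$, a region that a large core removes. What remains is the tail, and the tail acts only at second order.

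Two general inequalities bound $K$. First, $F=\int d\omega\,S(\omega)e^{-\omega\tau}$, where the structure factor $S\geqslant0$ has unit weight and first moment $q^2/2=2$. Jensen's inequality gives $F\geqslant e^{-2\tau}$. Second, multiplying the ground state by $e^{i{\bf P}\cdot{\bf R}}$ gives a trial state with momentum ${\bf P}$ and excess energy $P^2/2$, so $M^*\geqslant1$. Together these give $K\geqslant1$.

To first order in $\alpha=\delta^2/\pi^2$, the single-boson determinant contributes the action \cite{Sols,Rosch}
\begin{equation}
-\frac\alpha2\iint\frac{d\tau\,d\tau'}{(\tau-\tau')^2}\,\frac{\sin^2|{\bf R}(\tau)-{\bf R}(\tau')|}{|{\bf R}(\tau)-{\bf R}(\tau')|^2}.
\end{equation}
In this paragraph we measure momenta in units of $2k_{\rm F}$ and use the time $t=2\tau$. The action is that of a bath of modes $({\bf p},\omega)$ with weight $\alpha\langle\!\langle\cdots\rangle\!\rangle$, where
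\[
\langle\!\langle\cdots\rangle\!\rangle=\int_0^\infty\omega\,d\omega\int_{p<1}\frac{d^3p}{2\pi p}\cdots .
\]
Put $\Delta=\omega+p^2$, $y=2{\bf p}\cdot\hat{\bf q}$ and $L=(\Delta+y)^{-1}-\Delta^{-1}$. In the free-particle average, a mode exchanged between $t_1$ and $t_2$ has weight $e^{-\Delta|t_1-t_2|-yt_{\rm o}}$, where $t_{\rm o}$ is the overlap of $[t_1,t_2]$ with $[0,t]$. Integrating over $t_1$ and $t_2$, and subtracting the value at $y=0$, gives
\begin{equation}
\ln F=-t+\alpha\big\langle\!\big\langle\, tL-(1-e^{-(\Delta+y)t})L^2\big\rangle\!\big\rangle .
\end{equation}
Second-order perturbation theory for the energy gives $1/M^*=1-\alpha\langle\!\langle y^2/\Delta^3\rangle\!\rangle=1-2\alpha/3$. We insert both results in Eq.~(\ref{K}) and drop the term $-y/\Delta^2$, whose angular average vanishes:
\begin{equation}
\kappa=\frac23+I,\qquad I=\Big\langle\!\Big\langle\frac{y^2}{\Delta^2(2+\Delta+y)}\Big\rangle\!\Big\rangle .
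\end{equation}
With $y$ omitted from the denominator, $I$ would equal
\[
\frac13\int_0^1 db\;b\,\big[(b+2)\ln(1+2/b)-2\big]=\frac49\ln2,
\]
where $b=p^2$. Symmetrizing in $y$ shows that the omitted factor is $[1-y^2/(2+\Delta)^2]^{-1}$. It lies between $1$ and $1+\frac45(\hat{\bf p}\cdot\hat{\bf q})^2$. Hence $1\leqslant I/(\frac49\ln2)\leqslant37/25$, which gives the range of $\kappa$ quoted in (i). Extrapolated to resonance, this term raises $\zeta_{\rm c}$ by only $6$--$7\%$.

{\it Crossover to Mean-Field Theory.} Now hold $\lambda$ and $\zeta$ fixed as $\gamma\to\infty$, so that $a_{\rm BF}=O(\gamma^{-1/2})$. The dressing parameter $\alpha$ and the flight time both vanish. A fermion loop with $n$ vertices scales as $\gamma a_{\rm BF}^n$, so only $n=2$ survives in the interaction. Evaluating Eq.~(\ref{V}) with the exact $k_\omega$ gives the Ruderman-Kittel potential \cite{RK}. Measured from $N\mu_{\rm p}$, the Hamiltonian of $N$ bosons becomes
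\begin{gather}
H_N=-\frac12\sum_i\nabla_i^2+\lambda\sum_{i<k}v(r_{ik}),\qquad r_{ik}>\zeta,\label{HN}\\
v(r)=\frac{2r\cos2r-\sin2r}{2r^4}.\nonumber
\end{gather}
For $r>0$ we have $v=\nabla\cdot{\bf W}$ with ${\bf W}=\hat{\bf r}\,w=\nabla\chi$, where
\begin{equation}
w=\frac{\sin2r}{2r^3},\quad\chi=-{\rm Re}\,\Big[e^{2ir}\!\int_0^\infty\!\frac{e^{-2t}\,dt}{2(r+it)^3}\Big].\label{chi}
\end{equation}
In particular $|\chi|\leqslant1/(4r^3)$.

For two bosons, integrate the potential energy by parts and set $\psi=e^{\lambda\chi}f$. The $s$-wave energy functional is
\begin{align}
Q&=\int_\zeta^\infty r^2\,(\psi'^2-2\lambda w\psi\psi')\,dr\nonumber\\
&=\int_\zeta^\infty r^2e^{2\lambda\chi}\,(f'^2-\lambda^2w^2f^2)\,dr,\label{Q}
\end{align}
with $\psi(\zeta)=0$. If there is no bound state, $a_{\rm p}$ is the minimum of $Q$ at $\psi(\infty)=1$. Stability thus means that $Q$ is positive when $\psi(\infty)$ is left free. The admissible class shrinks as $\zeta$ grows, so there is a single threshold $Z(\lambda)$. It is the outermost node of the zero-energy solution with $a_{\rm p}=0$. For small $\lambda$, $\int_0^\infty r^2v\,dr=-1$ gives $a_{\rm p}\simeq\zeta-\lambda$, and we recover $Z\simeq\lambda$ \cite{Viverit}.

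For $f(\zeta)=0$ we have the sharp inequality
\begin{equation}
\int_\zeta^\infty\frac{f^2}{r^4}\,dr\leqslant\frac{E_f}{(2j_*\zeta^2)^2},\qquad E_f=\int_\zeta^\infty r^2f'^2dr .\label{Hardy}
\end{equation}
It holds because $f_\zeta=r^{-1/2}J_{-1/4}(j_*\zeta^2/r^2)$ is a nodeless solution of the Euler equation, with $r^2f_\zeta'\to0$ at infinity. The Schwarz inequality and Eq.~(\ref{Hardy}), applied to the first line of Eq.~(\ref{Q}), give $Q\geqslant E_\psi[1-\lambda/(2j_*\zeta^2)]$. This proves the first part of Eq.~(\ref{Z}). The mean-field threshold is therefore too large whenever $\lambda>0.25$.

For the second part, write $r^2w^2=(1-\cos4r)/(8r^4)$. Integration by parts, with $f^2\leqslant E_f/\zeta$, gives
\begin{equation}
\Big|\int_\zeta^\infty\frac{f^2\cos4r}{r^4}dr\Big|\leqslant\frac14\int_\zeta^\infty\Big|\Big(\frac{f^2}{r^4}\Big)'\Big|dr\leqslant\frac{5E_f}{12\zeta^5}.\label{osc}
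\end{equation}
The weight $e^{2\lambda\chi}$ lies between $e^{\pm\lambda/2\zeta^3}$. The largest ratio of the negative to the positive term in Eq.~(\ref{Q}) is therefore
\begin{equation}
\rho=\frac{\lambda^2}{32j_*^2\zeta^4}\Big[1+O\Big(\frac1\zeta+\frac{\lambda}{\zeta^3}\Big)\Big].\label{rho}
\end{equation}
Setting $\rho=1$ proves $Z=c_1\sqrt\lambda+O(1)$. This agrees with Eq.~(\ref{main}) at $K=1$ and checks the cumulant expansion by an independent route. The formula $\zeta_{\rm c}\simeq K^{1/4}Z(\lambda)$ covers both regimes.

{\it General Repulsive Potentials.} Replace the hard core in Eq.~(\ref{HN}) by any radial $U\geqslant0$ with scattering length $\zeta\leqslant c\sqrt\lambda$, where $c<c_1$. We show that $Q$ can be made negative for large $\lambda$.

First add a hard core of radius $r_0=\lambda^{2/5}$, which can only raise $Q$. The new scattering length $\zeta'$ lies between $r_0$ and $\zeta+r_0$. The upper bound follows by using the smaller of the two separate zero-energy solutions as a trial function. Outside this core, $\lambda\chi=O(\lambda^{-1/5})$.

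Let $f_0$ be the zero-energy solution for $U$ plus the core, with $f_0(\infty)=1$. The flux $P=r^2f_0'$ obeys $dP=r^2Uf_0\,dr$, so it increases to $\zeta'$. It follows that $f_0\geqslant1-\zeta'/r$. Write the optimizer of Eq.~(\ref{Hardy}) at radius $\zeta'$ as $f_{\zeta'}=g(1-\zeta'/r)$. The function $g$ is increasing and $g(0)=0$.

Now take $f=g(f_0)$. Then $f\geqslant f_{\zeta'}$ for $r>\zeta'$, so the negative term in $Q$ is at least as large as for hard spheres. With $\sigma=f_0$ as the variable, the positive terms are
\begin{align}
\int r^2(f'^2+Uf^2)\,dr&=\int\Big(Pg'^2d\sigma+\frac{g^2}{\sigma}\,dP\Big)\nonumber\\
&=\zeta'g(1)^2+\int_0^1\!P\Big(g'-\frac g\sigma\Big)^2d\sigma .
\end{align}
This is largest for $P\equiv\zeta'$, which is the hard-sphere case. By Eqs.~(\ref{Hardy}) and (\ref{osc}), $\rho\geqslant[1-o(1)]\,\lambda^2/(32j_*^2\zeta'^4)>1$. This proves the first part of (iii).

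{\it Absence of Clusters.} A positive $a_{\rm p}$ does not by itself exclude a first-order transition to a denser phase, such as those found in Ref.~\cite{Foster}. We now exclude it for $H_N$. Let $\psi$ be a normalized $N$-body wave function that vanishes inside the cores. Define
\begin{gather*}
\mathcal E=\sum_i\|\nabla_i\psi\|^2,\qquad{\bf W}_{ik}={\bf W}({\bf R}_i-{\bf R}_k),\\
{\bf A}_i=\sum_{k\neq i}{\bf W}_{ik},\qquad X^2=\Big\langle\sum_i|{\bf A}_i|^2\Big\rangle .
\end{gather*}
Since $\sum_{i<k}v(r_{ik})=\frac12\sum_i\nabla_i\cdot{\bf A}_i$, integration by parts gives
\begin{equation}
\langle H_N\rangle\geqslant\tfrac12\mathcal E-\lambda\,\mathcal E^{1/2}X .\label{HX}
\end{equation}

The diagonal part of $X^2$ is $D=\langle\sum_{i\neq k}w(r_{ik})^2\rangle$, where the sum is over ordered pairs. Let $d_i$ be the distance from boson $i$ to its nearest neighbor. The bosons $k$ with $d_k\geqslant d_i$ are at least $d_i$ apart from each other and from $i$. By comparing volumes, at most $(2s+1)^3-1$ of them lie within a distance $sd_i$ of boson $i$. Their sum of $r_{ik}^{-6}$ is thus at most
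\[
d_i^{-6}\int_1^\infty6s^{-7}\big[(2s+1)^3-1\big]\,ds=41.2\,d_i^{-6}.
\]
Assigning each pair to its member with the smaller $d$, and using $w^2\leqslant1/(4r^6)$, we obtain $D\leqslant20.6\sum_i\langle d_i^{-6}\rangle$.

Following Dyson \cite{Dyson}, fix all bosons except $i$ and divide space into their Voronoi cells. Apply Eq.~(\ref{Hardy}) along each ray from the center of a cell, continuing $\psi$ as a constant past the cell boundary. This gives $\langle d_i^{-6}\rangle\leqslant\|\nabla_i\psi\|^2/(2j_*\zeta^2)^2$, and so
\begin{equation}
D^{1/2}\leqslant1.14\,\mathcal E^{1/2}/\zeta^2 .\label{D}
\end{equation}

The off-diagonal part oscillates, and we integrate by parts once more. Write $\chi_{ik}=\chi(r_{ik})$ and $\chi_{ii}=0$. The vector ${\bf A}_i-{\bf W}_{ik}$ does not depend on ${\bf R}_k$, and ${\bf W}_{ik}=-\nabla_k\chi_{ik}$. Hence
\begin{gather*}
X^2-D=-\sum_k\langle\nabla_k\cdot{\bf B}_k\rangle,\\
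{\bf B}_k=\sum_{i\neq k}\chi_{ik}({\bf A}_i-{\bf W}_{ik}).
\end{gather*}
Let $\Lambda$ bound the operator norm of the matrix $\chi_{ik}$ for all allowed configurations. It also bounds the Euclidean norm of each row, so $\langle\sum_k|{\bf B}_k|^2\rangle^{1/2}\leqslant\Lambda(X+D^{1/2})$. It follows that $X^2-D\leqslant2\Lambda\mathcal E^{1/2}(X+D^{1/2})$, or
\begin{equation}
X\leqslant D^{1/2}+2\Lambda\,\mathcal E^{1/2}.\label{X}
\end{equation}

It remains to bound $\Lambda$. Below, $\zeta\geqslant2$ and $C$ denotes absolute constants. Split $\chi$ smoothly into pieces $\chi_R$ supported on $R/2<r<2R$, with $R=\zeta,2\zeta,4\zeta,\dots$ Each piece obeys two bounds.

First, a row of the matrix has at most $C(R/\zeta)^3$ nonzero entries, each at most $CR^{-3}$. The norm is therefore at most $C\zeta^{-3}$.

Second, the Fourier transform $\hat\chi_R=4\pi\int r^2\chi_R\,\frac{\sin qr}{qr}\,dr$ obeys $|\hat\chi_R|\leqslant CR^{-1}(1+q)^{-4}$. For $1\leqslant q\leqslant3$ this follows by taking absolute values. For other $q$ it follows by repeated integration by parts, because by Eq.~(\ref{chi}) $\chi_R$ is a smooth amplitude times $e^{\pm2ir}$. For points at least one unit apart, the integral of $|\sum_kc_ke^{i{\bf q}\cdot{\bf R}_k}|^2$ over any unit cube of ${\bf q}$ is at most $C\sum_k|c_k|^2$; to see this, bound the indicator of the cube by a Gaussian. Summing over cubes shows that the norm is at most $C/R$.

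Adding the pieces gives
\[
\Lambda\leqslant C\sum_R\min(\zeta^{-3},R^{-1})\leqslant C\zeta^{-3}\ln\zeta .
\]
Equations (\ref{HX})--(\ref{X}) then yield, for every $N$,
\begin{equation}
\langle H_N\rangle\geqslant\mathcal E\,\Big[\frac12-\frac{1.14\,\lambda}{\zeta^2}-\frac{C\lambda\ln\zeta}{\zeta^3}\Big].
\end{equation}
For $\zeta\geqslant1.6\sqrt\lambda$ and large $\lambda$, the bracket exceeds $1/20$. Thus $H_N$ is at least one tenth of the pure hard-sphere Hamiltonian, and no cluster is bound. The hard-sphere energy density is at least $C^{-1}\zeta n_{\rm B}^2$ \cite{Dyson}. The equilibrium density therefore vanishes for $\mu_{\rm B}\leqslant\mu_{\rm p}$, and above that point it obeys $n_{\rm B}\leqslant C(\mu_{\rm B}-\mu_{\rm p})/\zeta$. This completes (iii). The threshold for true miscibility lies asymptotically between $c_1\sqrt\lambda$ and $1.6\sqrt\lambda$, far below the mean-field value $\lambda$.

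{\it Range of Validity.} Equation (\ref{main}) requires $\zeta_{\rm c}\gg1$ and $x\zeta^3\ll1$. It says nothing about comparable masses, where the approximations of Refs.~\cite{YZZ,Gualerzi} remain the guide. It also requires the polaron, rather than the molecule, to be the ground state of one boson. The transition between them moves to $\eta=0$ for heavy bosons \cite{YZZ,Combescot}, so $\eta<0$ is the whole range in which a dilute condensate exists in our limit. Near resonance we have established mechanical stability, the notion used in Ref.~\cite{YZZ}. Global stability has been proved only for Eq.~(\ref{HN}), and the value of $K$ at resonance is left open.

{\it Experimental Outlook.} For $^{133}$Cs in $^6$Li, $\gamma\approx22$ and $\lambda\approx3.5$ at resonance. This is not yet asymptotic, so Eq.~(\ref{main}) should not be used quantitatively there. An $a_{\rm BB}$ enlarged by a Feshbach resonance also does not correspond to a purely repulsive potential. A test needs a true repulsive core of size $1/k_{\rm F}$ or more, as might be produced by Rydberg dressing or microwave shielding. Quantum Monte Carlo calculations of the type in Ref.~\cite{Bertaina} offer a more direct check, because $\gamma$ and the core are free parameters. They should find that the critical core grows as $\sqrt\gamma$, and that two polarons first bind at $0.85\,\zeta_{\rm c}$.

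\end{document}
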